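\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of constant curvature graphs]
{Uniqueness and nonuniqueness of constant curvature graphs in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by \cite{GS11, GSX, JX}, we ask whether a complete locally strictly convex graph of constant curvature in $\mH^{n+1}$ is determined by its asymptotic boundary. For every curvature quotient $H_n/H_l$ and every bounded smooth domain, we prove that it is, and that these graphs foliate the complement of a convex hull. The proof rests on an explicit function of the principal curvatures which is a strict supersolution of the linearized equation. For the general curvature functions of Guan, Spruck and Xiao, we show that uniqueness fails in every dimension, already over round annuli.
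\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The asymptotic Plateau problem for locally strictly convex hypersurfaces was solved by Guan, Spruck, Szapiel and Xiao \cite{GSS, GS11, GSX}. We describe their result in the half-space model
\[
\mH^{n+1}=\{(x,x_{n+1})\in\R^{n+1}: x_{n+1}>0\},\qquad ds^2=x_{n+1}^{-2}\,ds_E^2,\qquad n\geq 2.
\]
Let $f$ be a smooth symmetric function on the cone $\R^n_+=\{\kappa_i>0\}$, continuous on its closure, such that
\be\label{class}
\begin{gathered}
f_i>0,\qquad f \text{ is concave and homogeneous of degree one},\\
f(1,\dots,1)=1,\qquad f=0\ \text{ on }\partial\R^n_+ .
\end{gathered}
\ee
Let $\Omega\subset\R^n$ be a bounded smooth domain. We call $u\in C^2(\Omega)\cap C(\bar\Omega)$ \emph{admissible} if $u>0$ in $\Omega$, $u=0$ on $\partial\Omega$, and the hyperbolic principal curvatures $\kappa[u]$ of its graph, taken with respect to the upward normal, are positive. By \cite{GS11, GSX}, for every $\sigma\in(0,1)$ the equation
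\be\label{main}
f(\kappa[u])=\sigma\quad\text{in }\Omega
\ee
has a smooth admissible solution with bounded principal curvatures. Its graph is a complete hypersurface with asymptotic boundary $\partial\Omega$.

In this paper, we ask whether $\Omega$ and $\sigma$ determine the solution. The main examples are the curvature quotients
\be\label{quot}
f=\Big(\frac{H_n}{H_l}\Big)^{\frac1{n-l}},\qquad 0\leq l<n,
\ee
where $H_j$ is the normalized $j$-th elementary symmetric function and $H_0=1$. For these, Jiang and Xiao \cite{JX} expanded a given solution near $\partial\Omega$. The terms of order at most $n$ in their expansion are computed from $\partial\Omega$. The coefficient of order $n+1$ is not local, and the expansion does not show whether $\Omega$ determines it.

For Gauss curvature in $\mH^3$, uniqueness goes back to Labourie \cite{Lab} and Rosenberg and Spruck \cite{RS}. Guan, Spruck and Xiao \cite{GSX} proved it for all $f$ when $\Omega$ is mean convex or starshaped. For arbitrary $\Omega$, Guan and Spruck \cite{GS11} proved uniqueness, and obtained a foliation, when
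\be\label{sign}
\sum_i f_i\kappa_i^2<\sum_i f_i\quad\text{on }\{0<f<1\}.
\ee
This covers \eqref{quot} for $l=n-1$ and $l=n-2$. Smith \cite{Sm} constructed foliations for the special Lagrangian curvature. Recent work \cite{MY, SS, W} has concentrated on cones larger than $\R^n_+$.

Condition \eqref{sign} says that the linearized operator
\be\label{L}
L=F^{ij}\nabla_{ij}+\sum_i f_i\kappa_i^2-\sum_i f_i
\ee
has a negative zeroth order coefficient. Here $F$ is $f$ viewed as a function of the second fundamental form. When $l\leq n-3$, this coefficient is unbounded above on every level set of \eqref{quot}, so the maximum principle does not apply directly. We show that uniqueness holds nevertheless. Set
\[
u^0(x)=\sup\Big\{\sqrt{\rho^2-|x-o|^2}:\ x\in B_\rho(o)\subset\Omega\Big\}.
\]
The graph of $u^0$ bounds the hyperbolic convex hull of $\partial_\infty\mH^{n+1}\setminus\Omega$.

Our main results are the following.

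\begin{theorem}\label{thm-unique}
Let $f$ be any of the quotients \eqref{quot}, and let $\Omega\subset\R^n$ be any bounded smooth domain. For each $\sigma\in(0,1)$, equation \eqref{main} has exactly one admissible solution $u^\sigma$. Moreover:
\begin{enumerate}[(i)]
\item Let $v$ be admissible. If $f(\kappa[v])\geq\sigma$, then $v\leq u^\sigma$. If $f(\kappa[v])\leq\sigma$, then $v\geq u^\sigma$.
\item $u^\sigma$ depends smoothly on $\sigma$, $\partial_\sigma u^\sigma<0$, and the graphs foliate the region $\{x\in\Omega,\ 0<x_{n+1}<u^0(x)\}$. The hyperbolic normal speed of the leaves is at most $1/(1-\sigma^2)$.
\end{enumerate}
\end{theorem}

No derivative bounds near $\partial\Omega$ are assumed, and the bound on the speed is attained when $\Omega$ is a ball. In particular, the nonlocal coefficients in \cite{JX} are determined by $\Omega$ and $\sigma$.

The theorem does not extend to the whole class \eqref{class}.

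\begin{theorem}\label{thm-non}
For every $n\geq2$, the function
\be\label{example}
f=\Big(1-\frac1{4n}\Big)\frac{H_n}{H_{n-1}}+\frac1{4n}\,(H_1H_n)^{\frac1{n+1}}
\ee
satisfies \eqref{class}, and there is $\sigma\in(0,1)$ with the following property. For all large $\Lambda$, equation \eqref{main} has at least two smooth admissible solutions with bounded principal curvatures on the annulus $\{e^{-\Lambda}<|x|<e^{\Lambda}\}$. For $n\geq3$, the same holds with $H_n^{1/n}$ in place of $(H_1H_n)^{1/(n+1)}$.
\end{theorem}

Thus uniqueness can be lost by taking a convex combination of two quotients. We do not characterize all $f$ for which it holds.

Theorem \ref{thm-unique} is derived from a local inequality. Put
\[
m=n-l,\qquad r_i=1/\kappa_i,\qquad \one=(1,\dots,1),
\]
so that $H_n/H_l=\sigma^m$ becomes $H_m(r)=\sigma^{-m}$. Define
\be\label{Phi}
\Phi=\int_0^\infty H_m(r+t\one)^{-2/m}\,dt .
\ee

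\begin{theorem}\label{thm-Jacobi}
On every smooth locally strictly convex hypersurface of $\mH^{n+1}$ with $H_n/H_l=\sigma^{n-l}$, where $\sigma>0$ is constant, we have
\[
0<\Phi\leq\sigma,\qquad L\Phi\leq-\sigma(1-\sigma^2).
\]
\end{theorem}

Inequalities of this kind for functions of the Hessian are known as Jacobi inequalities. See Shankar and Yuan \cite{SY} for the quadratic Hessian equation and Yuan \cite{Y} for the Monge--Amp\`ere equation. For $l=0$, the integral \eqref{Phi} is one of Carlson's Dirichlet averages \cite{C}. The exponent $2/m$ is chosen so that the terms of $L\Phi$ without derivatives of the curvature can be integrated in $t$. The main difficulty is the sign of the remaining terms. We group them as in the pinching estimates of Andrews \cite{A}, and control them by an inequality for elementary symmetric functions proved in Section \ref{sec3}. The curvature estimate used in Section \ref{sec5} is that of \cite{GSX}.

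\section{Preliminaries}
\label{sec2}

This section collects the standard formulas and barriers that we need.

\subsection{Formulas for the principal curvatures}
With $w=\sqrt{1+|Du|^2}$, the curvatures $\kappa[u]$ are the eigenvalues of
\[
\frac1w\big(\delta_{ij}+u\gamma^{ip}u_{pq}\gamma^{qj}\big),\qquad \gamma^{ij}=\delta_{ij}-\frac{u_iu_j}{w(1+w)}.
\]
They are nondecreasing in $D^2u$, and they are positive exactly when $u^2+|x|^2$ has positive definite Hessian.

Let $\Sigma$ be a locally strictly convex hypersurface with $f(\kappa)=\sigma$, induced metric $g$, and second fundamental form $h>0$. At a given point we use an orthonormal frame which diagonalizes $h$, and we write
\[
\cL=F^{ij}\nabla_{ij}=\sum_i f_i\nabla_{ii},\qquad T=\sum_i f_i,\qquad Q=\sum_i f_i\kappa_i^2.
\]
Then $L=\cL+Q-T$ and $\sum f_i\kappa_i=\sigma$. If $\Sigma$ moves with normal speed $\chi$ away from its convex side (downward, for a graph), then $f(\kappa)$ changes at the rate $-L\chi$.

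By the Codazzi equations, $h_{ijk}=\nabla_kh_{ij}$ is fully symmetric. The commutation formula $\nabla_{kk}h_{ii}=\nabla_{ii}h_{kk}+(\kappa_i\kappa_k-1)(\kappa_i-\kappa_k)$ and the twice differentiated equation give
\be\label{Simons}
\cL h_{ii}=-D^2F(\nabla_ih,\nabla_ih)+\sigma(1+\kappa_i^2)-\kappa_i(T+Q).
\ee

For a graph, set $\eta=1/w$ and $\tau_i=-\nabla_i\log u$, so that $\sum\tau_i^2=1-\eta^2$. The functions $s=1/u$ and $c=\eta/u$ satisfy $\nabla^2s=sg-ch$ and $\nabla_ic=\kappa_i\nabla_is$. Hence $\cL s=Ts-\sigma c$ and $\cL c=\sigma s-Qc$. Taking the quotient, we get
\be\label{eta}
\begin{aligned}
\nabla_i\eta&=(\kappa_i-\eta)\tau_i,\\
\cL\eta&=\sigma(1+\eta^2)-\eta(T+Q)-2\sum_if_i(\kappa_i-\eta)\tau_i^2 .
\end{aligned}
\ee

\subsection{Symmetric functions}
We denote by $e_j$ the unnormalized elementary symmetric functions, with $e_j=0$ if $j$ is negative or exceeds the number of variables. We write $(r|k)$ for the vector $r$ with $r_k$ deleted. Two classical facts on $\R^N_+$ will be used.

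First, Newton's inequalities give $e_j^2\geq\frac{j+1}{j}e_{j-1}e_{j+1}$. Second, for $0\leq i<j\leq N$,
\be\label{ML}
(e_j/e_i)^{1/(j-i)}\ \text{ is concave and increasing in each variable};
\ee
see \cite{ML}. Being homogeneous of degree one, this function is also superadditive.

A symmetric function $\Psi$ defines a function of symmetric matrices. At the matrix $\operatorname{diag}(r)$ with distinct entries, its second derivative is (see \cite{A})
\be\label{second}
D^2\Psi(\xi,\xi)=\sum_{i,j}\Psi_{ij}\xi_{ii}\xi_{jj}+\sum_{i\neq j}\frac{\Psi_i-\Psi_j}{r_i-r_j}\,\xi_{ij}^2 .
\ee

\subsection{Barriers on balls}
The following comparison is from \cite{GS00, GSS}. We recall the proof, since we need its one-sided form.

\begin{lemma}\label{lem-barrier}
Let $v$ be admissible, $B=B_\rho(o)$ and $R=\rho/\sqrt{1-\sigma^2}$.
\begin{enumerate}[(i)]
\item If $f(\kappa[v])\leq\sigma$ and $B\subset\Omega$, then $v\geq\sqrt{R^2-|x-o|^2}-\sigma R$ in $B$.
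\item If $f(\kappa[v])\geq\sigma$ and $B\cap\Omega=\emptyset$, then $v\leq\sigma R-\sqrt{R^2-|x-o|^2}$ in $\Omega\cap B_R(o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By approximation we may assume $\bar B\cap\partial\Omega=\emptyset$. The spheres through $\partial B$ foliate $\mH^{n+1}$ by umbilic hypersurfaces. Move the leaf away from $B$ until it first touches the graph.

In case (i), orient the leaves away from $B$. Their curvature $k$ decreases from $1$, and at the contact point $\kappa_i[v]\geq k$ for all $i$, so $k\leq\sigma$. In case (ii), orient the leaves toward $B$. Then $k$ increases from $-1$, and at the contact point $\kappa_i[v]\leq k$, so $k\geq\sigma$. In both cases the graph does not cross the leaf with $k=\sigma$, which is the stated sphere.
\end{proof}

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\mu(\sigma)=\sqrt{1-\sigma^2}/\sigma$. We apply the lemma to $B_{d(x)}(x)$, and to interior and exterior tangent balls of a fixed radius $\rho_0$. This gives
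\begin{align}
f(\kappa[v])\leq\sigma\ &\Longrightarrow\ v\geq\tfrac12\sqrt{1-\sigma}\;d\ \text{ in }\Omega,\quad v\geq\mu(\sigma)d-Cd^2\ \text{ near }\partial\Omega,\label{lower}\\
f(\kappa[v])\geq\sigma\ &\Longrightarrow\ v\leq\mu(\sigma)d+Cd^2\ \text{ near }\partial\Omega,\label{upper}
\end{align}
locally uniformly in $\sigma$. For $\sigma$ close to $1$, the exterior barrier covers all of $\Omega$, and
\be\label{near1}
f(\kappa[v])\geq\sigma\ \Longrightarrow\ v\leq\rho_0^{-1}(2\rho_0+\operatorname{diam}\Omega)\,\mu(\sigma)\,d\quad\text{in }\Omega.
\ee

\begin{lemma}\label{lem-convex}
If $v$ is admissible and is extended by zero, then $v^2+|x|^2$ is convex on $\R^n$, and $v<u^0$ in $\Omega$.
\end{lemma}

\begin{proof}
The function $v^2+|x|^2$ is locally convex in $\Omega$. At a point outside $\Omega$, it is supported by the tangent plane of $|x|^2$. Hence it is convex.

Its tangent plane at $x\in\Omega$ has the form $y\mapsto|y|^2+\rho^2-|y-o|^2$. By strict convexity near $x$, this plane touches only at $x$. Therefore $\bar B_\rho(o)\subset\Omega$ and $v(x)^2=\rho^2-|x-o|^2$. A slightly larger ball shows that $v(x)<u^0(x)$.
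\end{proof}

\section{Inequalities for elementary symmetric functions}
\label{sec3}

Fix $r\in\R^N_+$ and $\xi\in\R^N$, and let
\[
s_j(\e)=e_j(r_1e^{\e\xi_1},\dots,r_Ne^{\e\xi_N}).
\]
In this section, dots denote derivatives at $\e=0$. Define
\be\label{zA}
z_j=\frac{s_{j-1}}{s_j},\qquad \zeta_j=(\log z_j)^{\textstyle\cdot},\qquad A_j=\frac{(\log s_j)^{\textstyle\cdot\cdot}}{z_j}.
\ee

\begin{lemma}\label{lem-mono}
For every $c\in\R$, the sequence $A_j+2c\zeta_j-c^2z_j$, $1\leq j\leq N$, is nonincreasing.
\end{lemma}

\begin{proof}
We prove a more general statement, which is suited to induction on $N$. For $\lambda>0$ and $\nu\in\R$, redefine $s_j$ by
\be\label{gen}
\sum_{j\geq0}s_j(\e)\,x^j=e^{(\lambda+\e\nu)x}\prod_{i=1}^N\big(1+r_ie^{\e\xi_i}x\big).
\ee
Now every $s_j$ is positive. We keep the notation \eqref{zA}, and put $z_0=0$ and $A_0=A_1$. Since $e^{\lambda x}=\lim_{M\to\infty}(1+\lambda x/M)^M$, Newton's inequalities show that $z_j$ is strictly increasing in $j$. We claim that for all $j\geq1$,
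\be\label{star}
A_j-A_{j+1}\geq\frac{(\zeta_{j+1}-\zeta_j)^2}{z_{j+1}-z_j}.
\ee
The lemma follows by taking $\nu=0$ and letting $\lambda\to0$.

{\bf Step 1.} Suppose that, for a given $N$, the sequence $A_j$ is nonincreasing for all values of the parameters. We show that \eqref{star} holds for this $N$.

Replace $\nu$ by $\nu+c$. This multiplies $s_j$ by
\[
1+\e cz_j+\tfrac12\e^2c^2z_jz_{j-1}+O(\e^3),
\]
and so it replaces $A_j$ by $A_j+2c\zeta_j-c^2(z_j-z_{j-1})$. Hence, for every $c$,
\[
A_j-A_{j+1}+2c(\zeta_j-\zeta_{j+1})+c^2(z_{j+1}-2z_j+z_{j-1})\geq0.
\]
The coefficient of $c^2$ is at most $z_{j+1}-z_j$. Replacing it by this number and minimizing over $c$, we get \eqref{star}.

{\bf Step 2.} If $N=0$, then $s_j=(\lambda+\e\nu)^j/j!$, and $A_j=-\nu^2/\lambda$ does not depend on $j$. Suppose now that \eqref{star} holds for some $N$. Multiply \eqref{gen} by one more factor $1+\rho e^{\e\theta}x$, with $\rho>0$. The new coefficients are $\tilde s_j=s_j(1+\rho e^{\e\theta}z_j)$. At $\e=0$ we have
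\[
\tilde z_j=z_j\,\frac{1+\rho z_{j-1}}{1+\rho z_j},\qquad
(\log z_j)^{\textstyle\cdot\cdot}=z_{j-1}A_{j-1}-z_jA_j .
\]
Differentiating $\log\tilde s_j$ twice, we find
\[
\tilde A_j=\frac{A_j+\rho z_{j-1}A_{j-1}}{1+\rho z_{j-1}}+\frac{\rho(\theta+\zeta_j)^2}{(1+\rho z_{j-1})(1+\rho z_j)}.
\]
Since $A_{j-1}\geq A_j$ and $z_{j-1}\leq z_j$, this yields
\begin{align*}
\tilde A_j&\geq A_j+\frac{\rho(\theta+\zeta_j)^2}{(1+\rho z_j)^2},\\
\tilde A_{j+1}&=A_j-\frac{A_j-A_{j+1}}{1+\rho z_j}+\frac{\rho(\theta+\zeta_{j+1})^2}{(1+\rho z_j)(1+\rho z_{j+1})}.
\end{align*}
Subtracting and using \eqref{star}, we obtain
\[
(1+\rho z_j)(\tilde A_j-\tilde A_{j+1})\geq
\frac{(\zeta_{j+1}-\zeta_j)^2}{z_{j+1}-z_j}+\frac{(\theta+\zeta_j)^2}{\rho^{-1}+z_j}-\frac{(\theta+\zeta_{j+1})^2}{\rho^{-1}+z_{j+1}}.
\]
The right side is nonnegative by the Cauchy--Schwarz inequality. By Step 1, \eqref{star} holds for $N+1$.
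\end{proof}

Next, let $1\leq j<m\leq N+1$. For $x\in\R^N_+$ define
\be\label{UG}
U_j(x)=\frac{e_{j-1}(x)}{e_{m-1}(x)},\qquad G_j(x)=e_j(x)+\big(e_m(r)-e_m(x)\big)U_j(x).
\ee
If we adjoin one more variable $\rho$, then $e_j(x,\rho)=e_j(x)+\rho e_{j-1}(x)$, and therefore
\be\label{split}
e_j(x,\rho)=G_j(x)+\big(e_m(x,\rho)-e_m(r)\big)U_j(x).
\ee
Differentiating in $x_i$ at $x=r$ gives
\[
\partial_ie_j(r,\rho)-U_j\,\partial_ie_m(r,\rho)=\partial_iG_j+\rho\,e_{m-1}(r)\,\partial_iU_j .
\]
The left side vanishes when $\rho=r_i$. Together with \eqref{ML}, this shows that, at $x=r$,
\be\label{dG}
\begin{gathered}
\partial_iG_j=-r_ie_{m-1}(r)\,\partial_iU_j\geq0,\\
\partial_ie_j(r,\rho)-U_j\,\partial_ie_m(r,\rho)=\frac{r_i-\rho}{r_i}\,\partial_iG_j .
\end{gathered}
\ee

\begin{lemma}\label{lem-UG}
Let primes denote derivatives at $r$ in a direction $y\in\R^N$. Then
\begin{align}
U_j''&\geq\Big(1+\frac1{m-j}\Big)\frac{(U_j')^2}{U_j},\label{U}\\
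G_j''+2\sum_i\frac{\partial_iG_j}{r_i}\,y_i^2&\geq\Big(1+\frac1j\Big)\frac{(G_j')^2}{G_j}.\label{G}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{U} is the concavity of $U_j^{-1/(m-j)}$, which is \eqref{ML}.

For \eqref{G}, put $S=\sum_i\partial_iG_j\,y_i^2/r_i$. We have $G_j(r)=e_j(r)$ and, by Euler's relation,
\[
\sum_ir_i\partial_iG_j=je_j-me_mU_j\leq jG_j .
\]
Since $\partial_iG_j\geq0$, the Cauchy--Schwarz inequality gives $S\geq(G_j')^2/(jG_j)$.

It remains to show $G_j''+S\geq(G_j')^2/G_j$. This is the inequality $(\log G_j)^{\textstyle\cdot\cdot}\geq0$ along the curve $x_i=r_ie^{\e\xi_i}$, where $\xi_i=y_i/r_i$. If $m=N+1$, then $G_j=s_j$ is a sum of exponentials in $\e$, and its logarithm is convex.

If $m\leq N$, let $c(\e)=(s_m(0)-s_m(\e))/s_{m-1}(\e)$. Then $c(0)=0$ and $G_j=s_j(1+cz_j)$, so
\[
z_j^{-1}(\log G_j)^{\textstyle\cdot\cdot}=A_j+2\dot c\,\zeta_j-\dot c^{\,2}z_j+\ddot c .
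\]
The right side vanishes when $j$ is replaced by $m$, because $s_m(1+cz_m)$ is constant. By Lemma \ref{lem-mono}, it is nonnegative for $j<m$.
\end{proof}

\section{The Jacobi inequality}
\label{sec4}

In this section, we prove Theorem \ref{thm-Jacobi}. Set
\[
\beta=\frac2m,\qquad P=H_m(r),\qquad P^t=H_m(r+t\one)=\sum_{j=0}^mc_je_j(r)\,t^{m-j},
\]
where $c_j=\binom mj/\binom nj$. Thus $\Phi=\int_0^\infty(P^t)^{-\beta}dt$. Subscripts on $P$ and $\Phi$ denote derivatives with respect to the $r_i$. Both are smooth functions of the positive definite matrix with eigenvalues $r$.

We begin with the algebraic inequality which controls the derivatives of the curvature.

\begin{lemma}\label{lem-third}
Let $r\in\R^n_+$. Let $C_{ijk}$ be a fully symmetric tensor such that $\sum_iP_iC_{iik}=0$ for each $k$, and write $C_k=(C_{ijk})_{i,j}$. Then, at $\operatorname{diag}(r)$,
\[
\mathcal B:=\sum_k\Big(P_k\,D^2\Phi(C_k,C_k)-\Phi_k\,D^2P(C_k,C_k)\Big)\leq0.
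\]
\end{lemma}

\begin{proof}
We may assume that the $r_i$ are distinct. Indeed, we can perturb $r$ and adjust the entries $C_{kkk}$ to keep the constraints.

{\bf Step 1.} Fix $k$, put $y_i=C_{iik}$, and let primes denote derivatives in the direction $y$. The constraint says $P'=0$. For a symmetric function $\Psi$, define
\[
\cD_k\Psi=\Psi''-\frac{\Psi_k}{P_k}P''+2\sum_{i\neq k}\frac{\Psi_i-\Psi_kP_i/P_k}{r_i-r_k}\,y_i^2 .
\]
The component $y_i$, $i\neq k$, appears on the diagonal of $C_k$ and in the entries $(i,k)$ and $(k,i)$ of $C_i$. Therefore \eqref{second} gives
\be\label{decomp}
\mathcal B=\sum_kP_k\,\cD_k\Phi+2\sum_{i<j<k}E_{ijk}C_{ijk}^2,
\ee
where, summing over the cyclic permutations of $(i,j,k)$,
\[
E_{ijk}=\sum_{\rm cyc}\Big(P_k\frac{\Phi_i-\Phi_j}{r_i-r_j}-\Phi_k\frac{P_i-P_j}{r_i-r_j}\Big).
\]

{\bf Step 2.} We show that $E_{ijk}\leq0$. Put $\omega_i=-\Phi_i/P_i$. Then
\[
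\omega_i=\frac{\beta}{c_m}\int_0^\infty(P^t)^{-\beta-1}\sum_{j=1}^mc_jt^{m-j}\,\frac{e_{j-1}(r|i)}{e_{m-1}(r|i)}\,dt .
\]
By \eqref{ML}, $r_i>r_j$ implies $\omega_i\geq\omega_j$. It also implies $P_i\leq P_j$ and $r_iP_i\geq r_jP_j$.

Label the three indices so that $r_1>r_2>r_3$, and let $p=r_1-r_2$ and $q=r_2-r_3$. Substituting $\Phi_i=-\omega_iP_i$, we obtain
\begin{align*}
pq(p+q)E_{123}={}&(\omega_1-\omega_2)P_1\big(P_2p^2-P_3(p+q)^2\big)\\
&+(\omega_2-\omega_3)P_3\big(P_2q^2-P_1(p+q)^2\big).
\end{align*}
The first term is nonpositive because $P_2\leq P_3$. The second is nonpositive because $q/(p+q)\leq r_2/r_1\leq P_1/P_2$.

{\bf Step 3.} We estimate $\cD_ke_j$. For $j=0$ and $j=m$, we have $e_j'=\cD_ke_j=0$. For $1\leq j<m$, use the functions \eqref{UG} in the $N=n-1$ variables $(r|k)$, with $\rho=r_k$. Note that $\partial_ke_j/\partial_ke_m=U_j$.

Put $\alpha=r_ke_{m-1}(r|k)$. Differentiating \eqref{split} and using $e_m'=0$ and \eqref{dG}, we get
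\[
e_j'=\alpha U_j'+G_j',\qquad
\cD_ke_j=\alpha U_j''+G_j''+2\sum_{i\neq k}\frac{\partial_iG_j}{r_i}\,y_i^2 .
\]
Write $a_j=r_ke_{j-1}(r|k)$ and $g_j=e_j(r|k)$, so that $e_j=a_j+g_j$ for $0\leq j\leq m$. For $1\leq j<m$ we have $a_j=\alpha U_j$ and $g_j=G_j$, and we set
\[
M_j=\frac{(\alpha U_j')^2}{(m-j)a_j},\qquad N_j=\frac{(G_j')^2}{jg_j}.
\]
Lemma \ref{lem-UG} then reads
\be\label{Dej}
\cD_ke_j\geq(m-j+1)M_j+(j+1)N_j .
\ee

{\bf Step 4.} We show that $\cD_k\Phi\leq0$. By the chain rule,
\be\label{DPhi}
\cD_k\Phi=\beta\int_0^\infty(P^t)^{-\beta-1}\Big((1+\beta)\frac{((P^t)')^2}{P^t}-\cD_kP^t\Big)dt .
\ee
Split $P^t=X+Y$, where $X=\sum_jc_ja_jt^{m-j}$ and $Y=\sum_jc_jg_jt^{m-j}$. Since $X=r_k\partial_kP^t$, we have
\[
\frac{P^t}{X}=\frac1{r_k}\Big(r_k+t+\frac{e_m}{e_{m-1}}\big((r+t\one)|k\big)\Big),
\]
which is increasing in $t$. With $\theta=t\,\partial_tP^t/P^t$, it follows that
\[
t\,\partial_tX\leq\theta X,\qquad mY-t\,\partial_tY\leq(m-\theta)Y.
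\]
In the sums below, $j$ runs from $1$ to $m-1$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Big(\sum_jc_j\alpha U_j'\,t^{m-j}\Big)^2&\leq t\,\partial_tX\sum_jc_jM_jt^{m-j},\\
\Big(\sum_jc_jG_j'\,t^{m-j}\Big)^2&\leq(mY-t\,\partial_tY)\sum_jc_jN_jt^{m-j}.
\end{align*}
The two sums on the left add up to $(P^t)'$. Using $(a+b)^2/(X+Y)\leq a^2/X+b^2/Y$, we conclude that
\be\label{grad}
\frac{((P^t)')^2}{P^t}\leq\sum_jc_jt^{m-j}\big(\theta M_j+(m-\theta)N_j\big).
\ee

Let $I_j=\int_0^\infty t^{m-j}(P^t)^{-\beta-1}dt$. Integration by parts and the identity $(1+\beta)m=m+2$ give
\begin{align*}
(1+\beta)\int_0^\infty\theta\,t^{m-j}(P^t)^{-\beta-1}dt&=(m-j+1)I_j,\\
(1+\beta)\int_0^\infty(m-\theta)\,t^{m-j}(P^t)^{-\beta-1}dt&=(j+1)I_j .
\end{align*}
Combining these with \eqref{DPhi}, \eqref{grad} and \eqref{Dej}, we obtain
\[
\cD_k\Phi\leq\beta\sum_jc_jI_j\big((m-j+1)M_j+(j+1)N_j-\cD_ke_j\big)\leq0.
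\]
By \eqref{decomp} and Step 2, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Jacobi}]
By superadditivity, $(P^t)^{1/m}\geq\sigma^{-1}+t$. Hence $0<\Phi\leq\sigma$.

{\bf Step 1.} We have $f=P^{-1/m}$ and $\partial/\partial\kappa_i=-r_i^2\,\partial/\partial r_i$. So
\[
f_i=\frac{\sigma}{mP}\,r_i^2P_i .
\]
Let $D_h^2$ denote second derivatives with respect to $h$, as opposed to $h^{-1}$. Since $P$ is constant on $\Sigma$, equation \eqref{Simons} gives
\be\label{LPhi}
\begin{aligned}
L\Phi={}&\frac{\sigma}{mP}\sum_kr_k^2\big(P_kD_h^2\Phi-\Phi_kD_h^2P\big)(\nabla_kh,\nabla_kh)\\
&-\sigma\sum_i(1+r_i^2)\Phi_i+(T+Q)\sum_ir_i\Phi_i+(Q-T)\Phi .
\end{aligned}
\ee
Set $C_{ijk}=r_ir_jr_kh_{ijk}$. This tensor is fully symmetric, and $\nabla P=0$ gives $\sum_iP_iC_{iik}=0$. For any symmetric function $\Psi$ of $r$, differentiating $h^{-1}$ twice yields
\[
r_k^2\,D_h^2\Psi(\nabla_kh,\nabla_kh)=D^2\Psi(C_k,C_k)+2\sum_{i,j}\frac{\Psi_i}{r_j}\,C_{ijk}^2 .
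\]
By symmetry, $\sum_{i,j,k}(P_k\Phi_i-\Phi_kP_i)C_{ijk}^2/r_j=0$. The first line of \eqref{LPhi} therefore equals $\sigma\mathcal B/(mP)$, which is nonpositive by Lemma \ref{lem-third}.

Moreover, $\Phi$ is homogeneous of degree $-1$ in $r$, so $\sum r_i\Phi_i=-\Phi$. Thus
\be\label{zero}
L\Phi\leq-\sigma\sum_i\Phi_i-\sigma\sum_ir_i^2\Phi_i-2T\Phi .
\ee

{\bf Step 2.} First,
\be\label{first}
-\sum_i\Phi_i=-\int_0^\infty\partial_t\big((P^t)^{-\beta}\big)dt=P^{-\beta}=\sigma^2 .
\ee
Next, let $q(t)=(H_{m+1}/H_m)(r+t\one)$. If $l=0$, the terms containing $q$ below are absent. By superadditivity, $q(t)\geq q(0)+t$. The identity
\[
\sum_ir_i^2\,\partial_iH_m=nH_1H_m-lH_{m+1}
\]
shows that $mT/\sigma=nH_1(r)-lq(0)$. Apply the same identity at $r+t\one$, and write $r_i^2=(r_i+t)^2-2t(r_i+t)+t^2$. This gives
\begin{align*}
\sum_ir_i^2\,\partial_iP^t&=\big(nH_1(r)-l(q(t)-t)\big)P^t+t^2\partial_tP^t-mtP^t\\
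&\leq\frac{mT}{\sigma}P^t+t^2\partial_tP^t-mtP^t .
\end{align*}
Multiply by $\beta(P^t)^{-\beta-1}$ and integrate. Since $\beta m=2$ and $P^t$ is monic of degree $m$ in $t$,
\be\label{secondsum}
-\sum_ir_i^2\Phi_i\leq\frac{2T}{\sigma}\Phi-\int_0^\infty\partial_t\big(t^2(P^t)^{-\beta}\big)dt=\frac{2T}{\sigma}\Phi-1 .
\ee
Substituting \eqref{first} and \eqref{secondsum} into \eqref{zero}, we get $L\Phi\leq\sigma^3-\sigma$.
\end{proof}

\section{Uniqueness and foliation}
\label{sec5}

Throughout this section, $f$ is a quotient \eqref{quot}. We call an admissible solution of \eqref{main} \emph{regular} if it is smooth and its principal curvatures are bounded. For $x\in\Omega$, the rescaled function
\[
u_x(y)=\frac{u(x+d(x)y)}{d(x)},\qquad |y|<1,
\]
solves the same equation as $u$, because the rescaling is a hyperbolic isometry.

\subsection{A priori estimates}
The next lemma is due to Guan, Spruck and Xiao \cite{GSX}. We include their argument to make the dependence of the constants clear.

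\begin{lemma}\label{lem-est}
Let $J\subset(0,1)$ be compact. Every regular solution with $\sigma\in J$ satisfies
\[
C^{-1}d\leq u\leq Cd,\quad |Du|\leq C,\quad C^{-1}\leq\kappa_i\leq C,\quad \|u_x\|_{C^k(B_{1/2})}\leq C_k,
\]
where the constants depend only on $n$, $\Omega$, $J$ and $k$.
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{lower}, \eqref{upper} and $u<u^0\leq\operatorname{diam}\Omega$. The convex function $y\mapsto u(y)^2+|y-x|^2$ lies between $0$ and $Cd(x)^2$ on $B_{d(x)}(x)$. So $u|Du|\leq Cd$ at $x$, and $|Du|\leq C$. Fix $a>0$ with $\eta\geq2a$.

An upper bound for the curvatures gives a positive lower bound, since $f=0$ on $\partial\R^n_+$. The Evans--Krylov and Schauder estimates \cite{GT} then bound $u_x$ in every $C^k(B_{1/2})$. It therefore suffices to bound the largest curvature $\kappa_1$.

The given solution has bounded curvatures, so its rescalings form a precompact family. Passing to a limit of rescalings, we may assume that $\kappa_1/(\eta-a)$ attains its supremum. We may also assume $\kappa_1>1$ at that point. There $h_{11i}=\kappa_1\nabla_i\eta/(\eta-a)$ and $\cL h_{11}/\kappa_1\leq\cL\eta/(\eta-a)$. By \eqref{Simons} and \eqref{eta},
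\be\label{max}
\sigma\kappa_1\leq\frac{2\sigma}{a}+\frac{D^2F(\nabla_1h,\nabla_1h)}{\kappa_1}+2\sum_if_i\,\frac{\eta-\kappa_i}{\eta-a}\,\tau_i^2 .
\ee
If $\kappa_i\geq a$, then $f_i\leq\sigma/a$. These indices contribute at most $2\sigma/a$ to the last term. For the set $I$ of remaining indices, $(\eta-\kappa_i)/(\eta-a)\geq1$. By concavity and \eqref{second},
\[
-\frac{D^2F(\nabla_1h,\nabla_1h)}{\kappa_1}\geq\frac2{\kappa_1^2}\sum_{i\in I}(f_i-f_1)h_{11i}^2\geq2\sum_{i\in I}(f_i-f_1)\frac{\eta-\kappa_i}{\eta-a}\,\tau_i^2 .
\]
What is left of these terms in \eqref{max} is at most $2f_1/a\leq2\sigma/a$. Hence $\kappa_1\leq6/a$ at the maximum point, and $\kappa_1\leq6/a^2$ everywhere.
\end{proof}

\subsection{Continuation in $\sigma$}
Fix $\alpha\in(0,1)$. Let $\cX^k$ be the Banach space of functions $\psi$ on $\Omega$ with finite norm
\[
\sup_{x\in\Omega}\|\psi(x+d(x)\,\cdot\,)\|_{C^{k,\alpha}(B_{1/2})}.
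\]

\begin{lemma}\label{lem-iso}
For a regular solution with $\sigma\in J$, the operator $L:\cX^2\to\cX^0$ is invertible, and $\|L^{-1}\|\leq C(n,\alpha,\Omega,J)$. The solution of $L\chi=-1$ satisfies $0<\chi\leq1/(1-\sigma^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-est}, $L$ is uniformly elliptic with uniformly smooth coefficients in the rescaled coordinates. Also $\Phi\geq C^{-1}$, and all rescaled derivatives of $\Phi$ are bounded. We have
\[
L(\Phi v)=\Phi\,\cL v+2F^{ij}\nabla_i\Phi\nabla_jv+(L\Phi)v,
\]
and $L\Phi\leq-\sigma(1-\sigma^2)$ by Theorem \ref{thm-Jacobi}.

Let $\psi\in\cX^0$. On each smooth subdomain $\Omega'\Subset\Omega$, we can solve $L(\Phi v)=\psi$ with $v=0$ on $\partial\Omega'$, and $|v|\leq\sup|\psi|/(\sigma(1-\sigma^2))$. Exhausting $\Omega$ and using the interior Schauder estimates, we obtain a solution in $\cX^2$ with the stated bound.

Next, we claim that $\chi\in\cX^2$ and $L\chi\leq0$ imply $\chi\geq0$. Otherwise $v=\chi/\Phi$ has a negative infimum. After passing to a limit of rescalings, we may assume that it is attained. At that point $L\chi\geq(L\Phi)v>0$, a contradiction. In particular, $L$ is injective.

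Finally, let $L\chi=-1$. Then $\chi\geq0$, and $\chi$ cannot vanish, since $L\chi\geq0$ at a zero. Applying the claim to $\Phi/(\sigma(1-\sigma^2))-\chi$ and using $\Phi\leq\sigma$, we get the upper bound.
\end{proof}

\begin{lemma}\label{lem-family}
There is a family of regular solutions $u^\sigma$, $0<\sigma<1$, which is continuous in $C(\bar\Omega)$ and piecewise smooth in $\sigma$. It satisfies
\[
0<-\eta\,\partial_\sigma\log u^\sigma\leq\frac1{1-\sigma^2}.
\]
Moreover, $u^\sigma\to0$ as $\sigma\to1$, and $u^\sigma\to u^0$ pointwise as $\sigma\to0$.
\end{lemma}

\begin{proof}
Let $u$ be a regular solution with constant $\sigma\in J$. By Lemma \ref{lem-est}, the map
\[
\mathcal F(\psi)=f(\kappa[ue^\psi])
\]
is smooth from a ball in $\cX^2$ to $\cX^0$. The radius of the ball and the bounds for the first two derivatives of $\mathcal F$ do not depend on $u$. The variation $u\psi$ moves the graph upward with hyperbolic normal speed $\eta\psi$, so $D\mathcal F(0)\psi=L(\eta\psi)$.

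By Lemma \ref{lem-iso} and the inverse function theorem, $u$ belongs to a smooth family of solutions with constants in $(\sigma-\delta,\sigma+\delta)$. Here $\delta>0$ depends only on $n$, $\alpha$, $\Omega$ and $J$. These solutions have bounded curvatures and are smooth by elliptic regularity, so they are regular.

Start from the regular solution with $\sigma=1/2$ provided by \cite{GS11, GSX}, and repeat this construction in both directions. Each compact subinterval of $(0,1)$ is covered in finitely many steps.

The normal speed $\chi=-\eta\,\partial_\sigma\log u^\sigma$ belongs to $\cX^2$ and satisfies $L\chi=-1$. Its bounds follow from Lemma \ref{lem-iso}. The limit as $\sigma\to1$ follows from \eqref{near1}. The limit as $\sigma\to0$ follows from Lemma \ref{lem-barrier}(i) and Lemma \ref{lem-convex}.
\end{proof}

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
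Let $u^s$, $0<s<1$, be the family of Lemma \ref{lem-family}. It is decreasing in $s$, and so is the slope $\mu(s)$.

Suppose first that $f(\kappa[v])\leq\sigma$. By \eqref{lower} and \eqref{near1}, $u^s<v$ in $\Omega$ for $s$ close to $1$. Let $s_1$ be the infimum of all $s$ for which $u^s<v$ in $\Omega$, and assume $s_1>\sigma$. By \eqref{lower} and \eqref{upper}, there is a neighborhood of $\partial\Omega$ in which $u^s<v$ for all $s\geq(\sigma+s_1)/2$. Hence the nonnegative function $v-u^{s_1}$ has a zero in $\Omega$. At that point
\[
s_1=f(\kappa[u^{s_1}])\leq f(\kappa[v])\leq\sigma,
\]
a contradiction. Therefore $v\geq u^\sigma$.

Suppose next that $f(\kappa[v])\geq\sigma$. By \eqref{lower} and \eqref{upper}, $u^{\sigma/2}>v$ near $\partial\Omega$. On the remaining compact set, $u^s$ increases to $u^0$ as $s\to0$, and $u^0>v$ by Lemma \ref{lem-convex}. So $u^s>v$ in $\Omega$ for small $s$. Let $s_2$ be the supremum of all such $s$. If $s_2<\sigma$, then as before $u^{s_2}-v$ has an interior minimum equal to zero. There $s_2\geq f(\kappa[v])\geq\sigma$, a contradiction. Therefore $v\leq u^\sigma$.

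This proves (i), and with it the uniqueness. By uniqueness, $u^\sigma$ agrees near every value of $\sigma$ with the smooth family given by the inverse function theorem. Part (ii) now follows from Lemma \ref{lem-family}.
\end{proof}

\section{Nonuniqueness for general curvature functions}
\label{sec6}

In this section, we construct two rotational solutions over the same annulus.

\begin{proof}[Proof of Theorem \ref{thm-non}]
The functions $H_n/H_{n-1}$ and $H_n^{1/n}$ satisfy \eqref{class}. So does $(H_1H_n)^{1/(n+1)}$, which is the geometric mean of $n+1$ positive linear functions. The class is closed under convex combinations.

{\bf Step 1.} For $k\geq1$, let $\Theta(k)=f(1/k,k,\dots,k)$. This is the value of $f$ on a tube around a geodesic. We have $\Theta(1)=1$, and $\Theta(k)\to\infty$ as $k\to\infty$ because of the second term of $f$.

At $k=2n$, we have $H_n/H_{n-1}=n/(k+(n-1)/k)<1/2$, while the second term of $f$ is at most $k/(4n)=1/2$. Hence
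\[
\sigma:=\min_{k\geq1}\Theta(k)\in(0,1).
\]
Since $\Theta$ is real analytic, the minimum is attained at finitely many points. Let $k_*>1$ be one of them.

For $k\geq\sigma$, define $K(k)\in(0,\sigma]$ by $f(K(k),k,\dots,k)=\sigma$. The function $K$ is smooth, and $K(\sigma)=\sigma$. By the choice of $\sigma$,
\be\label{kK}
kK(k)\leq1,
\ee
with equality exactly when $k\geq1$ and $\Theta(k)=\sigma$.

{\bf Step 2.} Given $k_0>1$, we solve
\be\label{ode}
\begin{gathered}
b''=b\big(1-kK(k)\big),\qquad k'=\big(K(k)-k\big)\frac{b'}{b},\\
b(0)=(k_0^2-1)^{-1/2},\qquad b'(0)=0,\qquad k(0)=k_0,
\end{gathered}
\ee
where primes now denote derivatives in a real variable $s$. The functions $b$ and $k$ are even, and
\be\label{integral}
(kb)'=K(k)\,b',\qquad (b')^2+k^2b^2=1+b^2 .
\ee
By \eqref{kK}, for $s\geq0$ we have $0\leq b''\leq b$, $b'\geq0$ and $\sigma<k\leq k_0$. So the solution exists for all $s$.

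Assume $\Theta(k_0)>\sigma$. Then $b''(0)>0$, so $b\to\infty$ as $s\to\infty$. Since $((k-\sigma)b)'=(K-\sigma)b'\leq0$, we get $k\to\sigma$. By \eqref{integral}, $b'/b\to\sqrt{1-\sigma^2}$. These limits are locally uniform in $k_0$. Hence
\[
\Lambda(k_0)=\int_0^\infty\frac{kb}{1+b^2}\,ds
\]
is finite and continuous on $\{k_0>1:\Theta(k_0)>\sigma\}$.

For $k_0=k_*$, the solution of \eqref{ode} is constant. By continuous dependence, $\Lambda(k_0)\to\infty$ as $k_0\to k_*$ from either side. Thus every large $\Lambda$ equals $\Lambda(k_0)$ for some $k_0<k_*$ and for some $k_0>k_*$.

{\bf Step 3.} For such $k_0$, put $\rho(s)=\int_0^skb\,(1+b^2)^{-1}$, and let $\Sigma$ be the rotational hypersurface
\[
(x,x_{n+1})=\frac{e^{\rho(s)}}{\sqrt{1+b(s)^2}}\,\big(b(s)\,\omega,\ 1\big),\qquad s\in\R,\quad\omega\in S^{n-1}.
\]
Here $b=|x|/x_{n+1}$ is the hyperbolic sine of the distance to the vertical axis. In these coordinates the hyperbolic metric is
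\[
\frac{db^2}{1+b^2}+(1+b^2)\,d\rho^2+b^2g_{S^{n-1}}.
\]
By \eqref{integral}, $s$ is arclength along the profile. The derivative of $b$ along the unit normal pointing away from the axis is $\sqrt{1+b^2-(b')^2}=kb$. So, with respect to the opposite normal, the $n-1$ rotational principal curvatures equal $k$. The remaining curvature $\kappa_0$ satisfies $b''=b-\kappa_0kb$, and therefore $\kappa_0=K(k)$. Thus $\Sigma$ has positive bounded principal curvatures, and $f(\kappa)=\sigma$.

It remains to check that $\Sigma$ is a graph. By \eqref{integral}, $kb\geq k_0b(0)>1$, and so
\[
k^2b^4-(b')^2=(1+b^2)(k^2b^2-1)>0 .
\]
Consequently
\[
(\log|x|)'=\frac{kb^2+b'}{b(1+b^2)}>0 .
\]
As $s\to\pm\infty$, we have $|x|\to e^{\pm\Lambda}$ and $x_{n+1}\to0$. At $s=0$ the normal toward the axis points upward, and by continuity it does so everywhere. Hence $\Sigma$ is the graph of an admissible solution of \eqref{main} over $\{e^{-\Lambda}<|x|<e^\Lambda\}$.

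The minimum of $|x|/x_{n+1}$ on $\Sigma$ is $(k_0^2-1)^{-1/2}$. The two values of $k_0$ found in Step 2 therefore give different solutions.
\end{proof}

\end{document}
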